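\documentclass[12pt]{article}

\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\Aut{{\sf Aut}}
\newcommand\GF{{\sf GF}}
\newcommand\PSL{{\sf PSL}}
\newcommand\PGL{{\sf PGL}}
\newcommand\SL{{\sf SL}}
\newcommand\Cos{{\sf Cos}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\Ga{\Gamma}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}

\title{Biquasiprimitive $2$-arc transitive cubic graphs:\\ an elementary existence proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Devillers, Giudici, Li and Praeger showed that infinitely many connected bipartite cubic graphs admit a $2$-arc transitive, vertex-biquasiprimitive group whose even subgroup is quasiprimitive on neither bipartite half. A short proof is given, using three explicit involutions of $\PSL(2,p)$. The only facts assumed about this group are that it is simple and is generated by the images of the elementary matrices.
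\end{abstract}

\section{Introduction}

Tutte \cite{Tutte1,Tutte2} proved that a finite connected cubic graph is at most $5$-arc transitive. Much of the later work on $2$-arc transitive graphs relies on Praeger's method of normal quotients \cite{quasi}, which leads to two kinds of transitive permutation group. Such a group is \emph{quasiprimitive} if each of its nontrivial normal subgroups is transitive. It is \emph{biquasiprimitive} if each has at most two orbits and at least one has exactly two.

The second kind arises for bipartite graphs. If $G$ is vertex-transitive on a connected bipartite graph, then the elements preserving both bipartite halves form a subgroup $G^+$ of index two, the \emph{even subgroup}. Praeger's description of biquasiprimitive groups \cite{bqp} includes a case in which $G^+$ is not quasiprimitive on the halves. Devillers, Giudici, Li and Praeger \cite[Theorem 1.1]{DGLP} were the first to show that this case occurs for $2$-arc transitive graphs. The purpose of this note is to give a simpler proof of their theorem.

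\begin{theorem}\label{thm:main}
For infinitely many connected bipartite cubic graphs $\Ga$, there is a group $G\leqslant\Aut(\Ga)$ such that $\Ga$ is $(G,2)$-arc transitive, $G$ is biquasiprimitive on vertices, and $G^+$ is quasiprimitive on neither bipartite half.
\end{theorem}

The examples in \cite{DGLP} are coset graphs $\Ga(f,\alpha)$ of $T\wr C_2$, with $T=\PSL(2,2^f)$, and the difficulty lies in proving that they are connected. There, Dickson's list of maximal subgroups of $T$ is used to show that a certain subgroup of $T^2$ projects onto both factors. That subgroup is then either $T^2$ or the graph of an automorphism of $T$. The second possibility is excluded, for suitable $\alpha$, by the description of $\Aut(T)$ and by lemmas on generators of finite fields.

We keep the form of their construction (Construction~\ref{cons}), but take $T=\PSL(2,p)$ and elements defined over the integers. One word in the generators then has a translation as its first coordinate and an element of order prime to $p$ as its second. A power of this word is a translation in the factor $T\times1$, and connectivity follows at once (Proposition~\ref{prop:connected}). This calculation replaces all the steps just described. We obtain a graph $\Ga(p)$ on $p^2(p^2-1)^2/12$ vertices for each prime $p>5$ with $p\equiv1\pmod4$.

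The companion result \cite[Theorem 1.2]{DGLP} concerns the full automorphism group. It is not needed for Theorem~\ref{thm:main}, but we prove it too, in a form covering both $\Ga(p)$ and every connected $\Ga(f,\alpha)$. The proof uses Tutte's bound on vertex stabilisers, and avoids the further theorem of Djokovi\'c and Miller invoked in \cite{DGLP}.

\begin{theorem}\label{thm:aut}
Let $\Ga$ and $G$ be as in Construction~{\rm\ref{cons}}, with $\Ga$ connected, and let $A=\Aut(\Ga)$. Then $|A:G|=2$ and $A$ is regular on $3$-arcs. The group $A$ is not biquasiprimitive on vertices, whereas $A^+$ is quasiprimitive on both bipartite halves.
\end{theorem}

Several ingredients come from earlier work. The routine verifications in Section~\ref{sec:symm} and the automorphism $\sigma$ in Section~\ref{sec:aut} follow \cite{DGLP}. The involutions $u$ and $v$ of Section~\ref{sec:group}, read over the integers, are exchanged by Dyer's outer automorphism of $\PGL(2,\mathbb Z)$; see \cite{Dyer,JT}. This automorphism is known to send certain parabolic elements to hyperbolic ones \cite{UA}, and Lemma~\ref{lem:T}(b) is a version of that fact modulo $p$. The link with Fibonacci matrices also appears in work on Petrie polygons \cite{SS}. Chen, Li, Wu and Zhu \cite[Example 2.6]{CLWZ} use the same subgroup $H$ and involution $v$ to build covers of the Petersen graph from $\PSL(2,p)\times A_5$. The contribution here is the use of these elements to remove the difficult step from the proof of Theorem~\ref{thm:main}.

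We do not revisit the enumeration of the graphs $\Ga(f,\alpha)$, nor the question in \cite{DGLP} of whether $G$ can be the full automorphism group. For that question see Zhou \cite{Zhou}, which is cited from memory and is not used below.

\section{Preliminaries on coset graphs}

Graphs are finite, simple and undirected, and permutations are composed from left to right. An \emph{$s$-arc} is a walk $(\alpha_0,\ldots,\alpha_s)$ with $\alpha_{i-1}\ne\alpha_{i+1}$ for $0<i<s$. A graph is \emph{$(G,s)$-arc transitive} if $G$ is a group of automorphisms that is transitive on its $s$-arcs. For $s=2$ this holds whenever $G$ is vertex-transitive and a vertex stabiliser is $2$-transitive on the neighbours of that vertex, as one sees by considering the middle vertex of a $2$-arc.

\begin{definition}
Let $L$ be a subgroup of a finite group $G$, and let $g\in G\setminus L$ satisfy $g^2\in L$, so that $LgL=Lg^{-1}L$. The vertices of the \emph{coset graph} $\Cos(G,L,LgL)$ are the right cosets of $L$ in $G$, and $Lx$ is joined to $Ly$ when $yx^{-1}\in LgL$.
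\end{definition}

The following properties are standard.

\begin{lemma}\label{lem:coset}
Right multiplication gives a vertex-transitive action of $G$ on the graph $\Ga=\Cos(G,L,LgL)$, and the following hold.
\begin{itemize}
\item[(a)] The stabiliser of the vertex $L$ is the subgroup $L$. It acts on the neighbours of this vertex as it does on the cosets of $L\cap L^g$ in $L$.
\item[(b)] $\Ga$ is connected exactly when $L$ and $g$ generate $G$.
\end{itemize}
\end{lemma}

\begin{proof}
Multiplying $x$ and $y$ on the right by the same element does not change $yx^{-1}$, so adjacency is preserved. The neighbours of $L$ are the cosets $Lgh$ with $h\in L$, and the stabiliser of $Lg$ in $G$ is $L^g$. This gives (a). The walks of length $n\geqslant 1$ from $L$ end at the cosets contained in $(LgL)^n$, and the union of the sets $(LgL)^n$ is $\la L,g\ra$. This gives (b).
\end{proof}

\section{The group $\PSL(2,p)$}\label{sec:group}

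Let $p>5$ be a prime with $p\equiv1\pmod4$. The nonabelian simple group $T=\PSL(2,p)$ consists of the fractional linear transformations of $\GF(p)\cup\{\infty\}$ whose determinant is a nonzero square. As $-1$ is a square, $T$ contains the involutions
\[
r:x\mapsto1-x,\qquad b:x\mapsto\frac1x,\qquad u:x\mapsto-x,\qquad v=ub=bu:x\mapsto-\frac1x.
\]
Put $H=\la r,b\ra$, and let $t$ be the translation $x\mapsto x+1$.

\begin{lemma}\label{lem:T}
With this notation:
\begin{itemize}
\item[(a)] $H\cong S_3$;
\item[(b)] $(ru)^{p^2-1}=t$ and $(rv)^{p^2-1}=1$;
\item[(c)] $T=\la t,t^b\ra$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) The maps $r$ and $b$ induce distinct transpositions on $\{0,1,\infty\}$, and a fractional linear transformation is determined by its values at three points.

(b) The map $ru$ is $x\mapsto x-1$, and $p^2-1\equiv-1\pmod p$, which gives the first equation. The map $rv$ is $x\mapsto1/(x-1)$, with matrix $\left(\begin{smallmatrix}0&1\\1&-1\end{smallmatrix}\right)$. The characteristic polynomial $\lambda^2+\lambda-1$ has discriminant $5\ne0$. So this invertible matrix is diagonalisable over $\GF(p^2)$, and its order divides $p^2-1$.

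(c) The maps $t$ and $t^b:x\mapsto x/(x+1)$ have matrices $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right)$. Since $p$ is prime, their powers are all the upper and lower unitriangular matrices, and these generate $\SL(2,p)$ by row reduction.
\end{proof}

\section{The family of graphs and its connectivity}

The following is \cite[Construction 6.1]{DGLP}, stated for an arbitrary nonabelian simple group.

\begin{construction}\label{cons}
Let $T$ be a finite nonabelian simple group with a subgroup $H\cong S_3$. Let $b\in H$ be an involution, let $u\in T$ satisfy $u^2=1$ and $ub=bu$, and put $v=ub$. Let $\pi$ be the involution exchanging the coordinates of $T^2$, and set
\[
G=T^2\rtimes\la\pi\ra,\qquad L=\{(h,h)\mid h\in H\},\qquad g=(u,v)\pi.
\]
Then $g\notin L$ and $g^2=(uv,vu)=(b,b)\in L$, so we may form $\Ga=\Cos(G,L,LgL)$. When $T,H,b,u$ are those of Section~\ref{sec:group}, we denote this graph by $\Ga(p)$.
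\end{construction}

\begin{proposition}\label{prop:connected}
The graph $\Ga(p)$ is connected.
\end{proposition}

\begin{proof}
Let $X=\la L,g\ra$. Since $\pi$ commutes with $(r,r)$, the group $X$ contains
\[
w=(r,r)\,g\,(r,r)\,g^{-1}=\bigl((ru)^2,(rv)^2\bigr).
\]
By Lemma~\ref{lem:T}(b), $w^{(p^2-1)/2}=(t,1)$. So $X$ contains $(t,1)$ and its conjugate $(t^b,1)$ under $(b,b)$, and hence contains $T\times1$ by Lemma~\ref{lem:T}(c). It therefore also contains $(T\times1)^g=1\times T$. As $g\notin T^2$, we conclude that $X=G$, and Lemma~\ref{lem:coset}(b) applies.
\end{proof}

\section{Symmetry properties}\label{sec:symm}

\begin{proposition}\label{prop:symm}
Let $\Ga$ and $G$ be as in Construction~{\rm\ref{cons}}, with $\Ga$ connected.
\begin{itemize}
\item[(a)] Every nontrivial normal subgroup of $G$ contains $T^2$.
\item[(b)] $G\leqslant\Aut(\Ga)$, and $\Ga$ is cubic and $(G,2)$-arc transitive.
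\item[(c)] $\Ga$ is bipartite with halves of size $|T|^2/6$, and $G^+=T^2$.
\item[(d)] $G$ is biquasiprimitive on vertices, and $G^+$ is quasiprimitive on neither half.
\end{itemize}
\end{proposition}

\begin{proof}
(a) The centraliser of $T^2$ in $G$ is trivial, because $T$ has trivial centre and elements outside $T^2$ exchange the two factors. So if $1\ne N\trianglelefteq G$, then $N\cap T^2\geqslant[N,T^2]\ne1$. The nontrivial normal subgroups of $T^2$ are $T\times1$, $1\times T$ and $T^2$, and only the last is invariant under $\pi$. Thus $N\cap T^2=T^2$.

(b) By (a), $L$ contains no nontrivial normal subgroup of $G$. Hence the action is faithful. Also $L^g\ne L$, since otherwise $L$ would be normal in $\la L,g\ra=G$. So $L\cap L^g$ is a proper subgroup of $L\cong S_3$ containing the involution $g^2$, and has order $2$. By Lemma~\ref{lem:coset}(a), the vertex $L$ has three neighbours, on which its stabiliser induces $S_3$.

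(c) The index two subgroup $T^2$ contains $L$, so it has two orbits on vertices, each of size $|T|^2/6$. Every edge joins these orbits, because $LgL$ is disjoint from $T^2$. They are exchanged by $g$, so $G^+=T^2$.

(d) The first assertion follows from (a) and the fact that $T^2$ has two orbits. For the second, consider the normal subgroup $T\times1$ of $G^+$. We have $6<|T|<|T|^2/6$, so this subgroup is larger than a vertex stabiliser and smaller than a bipartite half. It therefore acts nontrivially and intransitively on each half.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
There are infinitely many primes $p>5$ with $p\equiv1\pmod4$. For each of them, $\Ga(p)$ has the required properties by Propositions~\ref{prop:connected} and~\ref{prop:symm}. It has $|T|^2/3=p^2(p^2-1)^2/12$ vertices, so no two of these graphs are isomorphic.
\end{proof}

\section{Automorphism groups}\label{sec:aut}

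We use Tutte's theorem \cite{Tutte1,Tutte2} in the following form: in the automorphism group of a finite connected arc-transitive cubic graph, a vertex stabiliser has order at most $48$.

\begin{proof}[Proof of Theorem~\ref{thm:aut}]
Write $M=T^2$. Since $\pi$ centralises $L$ and $g^\pi=(v,u)\pi=g^{-1}$, the map $\sigma:Lx\mapsto L\pi x$ is a well-defined automorphism of $\Ga$. It has order $2$, exchanges the halves and commutes with $G$. As $G$ has trivial centre, $A$ contains $R=G\times\la\sigma\ra$, whose vertex stabilisers have order $12$.

By Tutte's theorem, $|A:R|\leqslant4$. So $A$ induces a soluble group on the cosets of $R$, with kernel contained in $R$. Since $R/M$ is abelian and $M$ is perfect, $M$ is the last term of the derived series of $A$. In particular, $M\trianglelefteq A$.

Take a $3$-arc $(\gamma,\alpha,\beta,\delta)$ with $\alpha=L$ and $\beta=Lg$, and suppose that $y\in A$ fixes it. As $\Ga$ is cubic, $y$ fixes all neighbours of $\alpha$ and of $\beta$. Now $y$ normalises $M_\alpha=L$, which acts faithfully on the neighbours of $\alpha$, so $y$ centralises $L$. Likewise $y$ centralises $M_\beta=L^g$. The subgroup $\la L,L^g\ra$ of $M$ is normalised by $L$ and by $g$, because $g^2\in L$. It therefore equals $M$, by Proposition~\ref{prop:symm}(a). Thus $y$ centralises $M$ and fixes a vertex in each $M$-orbit, so $y=1$. Exactly twelve $3$-arcs start at $\gamma$, whence $|A_\gamma|\leqslant12$. It follows that $A=R$ and that $A$ is regular on $3$-arcs.

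The normal subgroup $\la\sigma\ra$ of $A$ has $|T|^2/6>2$ orbits, so $A$ is not biquasiprimitive. Finally $A^+=M\la\pi\sigma\ra$, and the projection $A\to G$ restricts to an isomorphism $A^+\to G$ that is the identity on $M$. By Proposition~\ref{prop:symm}(a), each nontrivial normal subgroup of $A^+$ contains $M$, and so is transitive on both halves.
\end{proof}

\begin{remark}
For $f\geqslant2$, the graph $\Ga(f,\alpha)$ of \cite{DGLP} is the case $T=\PSL(2,2^f)$, $H=\PSL(2,2)$, $b:x\mapsto x+1$, $u:x\mapsto x+\alpha$ of Construction~\ref{cons}. For $f=1$ we have $T\cong S_3$, and the graph is disconnected: both $L$ and $g$ lie in the kernel of the nontrivial homomorphism $(x,y)\pi^e\mapsto(-1)^e\operatorname{sgn}(xy)$. So Theorem~\ref{thm:aut} includes the whole of \cite[Theorem 1.2]{DGLP}.
\end{remark}

\end{document}
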